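\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\BIS}{\#\mathtt{BIS}}
\newcommand{\ferro}{\mbox{\scshape Ferro}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EG}{\mathbf{E}_G}

\begin{document}

\title{An Elementary Proof of Hardness for Ferromagnetic Two-spin Systems
with External Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Liu, Lu and Zhang proved that every ferromagnetic two-spin system other than
the Ising model becomes $\BIS$-hard to approximate under a strong enough
uniform external field. Their proof rests on a hardness theorem for the tree
non-uniqueness region, and hence on the analysis of phases in random regular
bipartite graphs. We give a short, self-contained reduction from $\BIS$. It
uses trees joined by paths, and one convexity argument replaces the analysis
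of phases. The fields are then made uniform by covering an interval with
finitely many contracted copies of itself.
\end{abstract}

\section{Introduction}

A two-spin system on a graph $G=(V,E)$ is given by an edge matrix
$A=\left[\begin{smallmatrix}\beta&1\\1&\gamma\end{smallmatrix}\right]$ with
$\beta,\gamma\ge0$ and an external field $\mu_v>0$ at each vertex. Its
\emph{partition function} is
\[
 Z(G)=\sum_{\sigma\in\{0,1\}^V}\ \prod_{(u,v)\in E}A_{\sigma_u,\sigma_v}
 \prod_{v:\,\sigma_v=0}\mu_v .
\]
The system is \emph{ferromagnetic} if $\beta\gamma>1$. We write
$\ferro(\beta,\gamma,\mu)$ for the problem of computing $Z(G)$ when all fields
equal $\mu$, and $\ferro(\beta,\gamma,\mathcal V)$ when the input specifies
fields from an interval $\mathcal V$. All graphs are simple. The parameters
$\beta,\gamma,\mu$ are fixed, efficiently approximable reals. Our reductions
need numbers only to inverse polynomial relative accuracy, so we ignore
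rounding.

The problem $\BIS$ asks for the number $i(B)$ of independent sets of a bipartite
graph $B$. Following~\cite{DGGJ}, $P\le_{AP}Q$ means that a randomized algorithm
approximates $P$ within a factor $e^{\pm\eps}$, with probability at least $3/4$
and in time polynomial in the input size and $1/\eps$, given an oracle that
approximates $Q$ to inverse polynomial accuracy. We call $Q$
\emph{$\BIS$-hard} if $\BIS\le_{AP}Q$.

The Ising model $\beta=\gamma>1$ has a fully polynomial randomized approximation
scheme for every uniform field~\cite{JS}. In the remaining cases we may take
$\beta<\gamma$, so that $\gamma>1$. Liu, Lu and Zhang~\cite{LLZ} proved hardness
here in two steps, of which the second is their main theorem.

\begin{theorem}[\cite{LLZ}]\label{thm:bounded}
If $\beta<\gamma$ and $\beta\gamma>1$, then $\ferro(\beta,\gamma,[1/M,M])$ is
$\BIS$-hard for some constant $M$.
\end{theorem}

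\begin{theorem}[\cite{LLZ}]\label{thm:main}
If $\beta<\gamma$ and $\beta\gamma>1$, then there is a $\mu_0$ such that
$\ferro(\beta,\gamma,\mu)$ is $\BIS$-hard for every $\mu\ge\mu_0$.
\end{theorem}

We prove both theorems from the definition of $\BIS$. The only tools are the
inequalities of Jensen, Markov and Cauchy--Schwarz.

The difficulty in Theorem~\ref{thm:bounded} is that a bounded field can offset
the bias of only boundedly many edges. A Boolean variable that takes part in many
constraints must therefore be represented by a large graph. In~\cite{LLZ} this
work is done by a theorem of Cai et al.~\cite{Cai}, which uses the random regular
gadgets of~\cite{Sly,SS}, near-independence of their terminals, and a further
construction to balance their two phases. We use a complete tree instead. Long
paths between random leaves reweight the tree by $e^{tm^2}$, where $m$ is the
average leaf spin. The logarithm of the total weight is convex in $t$ with
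bounded slope, so it is almost linear somewhere. At such a $t$ the value of $m^2$
is almost deterministic, and the sign of $m$ is an exactly balanced Boolean
variable.

To get Theorem~\ref{thm:main} one must simulate a prescribed field. The recursion
in~\cite{LLZ} works on an interval whose two endpoints are only limits of
gadgets. It needs a convergence analysis at a fixed point, a cut-off for very
small targets, an account of the new errors made at each level, and a separate
argument for $\beta>1$. We choose an interval whose endpoints are realized
exactly, and none of these is needed.

The price is a large value of $\mu_0$. The appendix, which the proofs of the two
theorems do not use, shows how to obtain smaller explicit thresholds as
in~\cite{LLZ}.

\subsection{Related works}

Later work on these systems, such as~\cite{GL,BBGMZ,FGY}, quotes the hardness
results of~\cite{LLZ}, and we know of no other proof of Theorem~\ref{thm:main}.

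Several ingredients below are borrowed. From~\cite{LLZ} we keep the two-step
plan, the vertex weight gadgets, and the use of a contracting recursion in which
all children but one are of fixed types. Finite covers by contracting maps are
used to build gadgets in~\cite{BGGS,GSV}. The change of variables to the Ising
model is from~\cite{GJP}, and the encoding of independent sets by ferromagnetic
couplings and opposite fields follows Goldberg and Jerrum~\cite{GJ}. The
broadcast description of the Ising model on a tree is classical;
see~\cite{EKPS}. Deducing concentration at most parameter values from convexity
is a standard device in statistical physics; see, for example,~\cite{GG}.

The closest work to our first step is by Galanis, Guo, He,
\v{S}tefankovi\v{c} and Vigoda~\cite{GGHSV}, on colorings and the
antiferromagnetic Potts model. They join gadgets by long paths with random
endpoints, so that only spin frequencies matter, and Lemma~\ref{lem:wiring} uses
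the same device. Their gadgets are random graphs whose phases are located by a
first-moment calculation, and their reduction tolerates an exponential error
factor. What we add is that the paths can create the phases themselves, starting
from a tree, and with the accuracy that an AP-reduction requires.

\section{Bounded Local Fields}\label{sec:bounded}

From now on $\beta<\gamma$, $\beta\gamma>1$ and
$\theta=\frac{\sqrt{\beta\gamma}-1}{\sqrt{\beta\gamma}+1}\in(0,1)$. We prove
Theorem~\ref{thm:bounded} in the following form.

\begin{theorem}\label{thm:formal}
Let $b\ge\theta^{-100}$ be an odd integer and $M=e^2(\gamma/\beta)^{(b+1)/2}$.
Then $\ferro(\beta,\gamma,[1/M,M])$ is $\BIS$-hard.
\end{theorem}

It is convenient to use Ising spins $s_v=(-1)^{\sigma_v}$. For
$f\in\mathbb R^V$ let
\[
 I(G,f)=2^{-|V|}\sum_{s\in\{\pm1\}^V}\ \prod_{(u,v)\in E}(1+\theta s_us_v)
 \prod_{v\in V}e^{f_vs_v}.
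\]
Multiplying $A_{\sigma_u,\sigma_v}$ by $\sqrt{\gamma/\beta}$ for each endpoint in
state $0$ turns it into $\frac{\gamma}{1+\theta}(1+\theta s_us_v)$. So the fields
\begin{equation}\label{eq:fields}
 \mu_v=(\gamma/\beta)^{\deg(v)/2}\,e^{2f_v}
\end{equation}
give $Z(G)=2^{|V|}\big(\frac{\gamma}{1+\theta}\big)^{|E|}e^{\sum_vf_v}I(G,f)$.
An oracle for $\ferro(\beta,\gamma,[1/M,M])$ therefore approximates $I(G,f)$
whenever $G$ has maximum degree at most $b+1$ and all $|f_v|\le1$. Call such a
pair $(G,f)$ \emph{admissible}.

Let $B$ be a bipartite graph with $n\ge1$ vertices, sides $L,R$ and edge set
$E_B\subseteq L\times R$, and let $\eps\in(0,1)$. Take the least integer $\ell$
with
\[
 \rho:=\theta^{-2\ell}\ \ge\ Cn/\eps ,
\]
where $C$ is a large absolute constant. It suffices to estimate $i(B)$ within a
factor $1+O(1/\rho)$ in time $\mathrm{poly}(\rho)$. In this section the constants
in $O(\cdot)$ are absolute. We have not optimized the exponents.

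\subsection{The Ising Model on a Tree}

Let $T$ be the complete $b$-ary tree of depth $\ell$. Its number of leaves
$N=b^\ell$ is odd and satisfies $\rho^{50}\le N\le\mathrm{poly}(\rho)$. The terms
of $I(T,0)$ form a probability distribution: the root spin is uniform, and each
child independently copies its parent with probability $(1+\theta)/2$. Write $\E$
for its expectation, and let $m\in[-1,1]$ be the average of the leaf spins. Then
$m$ is symmetric and never zero. Since $\E[m\,s_{\rm root}]=\theta^\ell$, we have
$\E\,m^2\ge1/\rho$. For $t\ge0$ define
\[
 \psi(t)=\ln\E\,e^{tm^2},\qquad \E_t[X]=\E\big[X\,e^{tm^2-\psi(t)}\big].
\]
Under $\E_t$ the sign of $m$ is still uniform and independent of $|m|$. For a
suitable $t$, it is essentially the only randomness left in $m$.

\begin{lemma}\label{lem:rigid}
In time $\mathrm{poly}(\rho)$ one can find $t\in[0,4\rho^{10}]$, the value
$\psi(t)$, and $r\in[\rho^{-1/2},1]$ such that
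\[
 \E_t\exp\big(2\rho^3|m^2-r^2|\big)=1+O(\rho^{-2}).
\]
\end{lemma}

\begin{proof}
The function $\psi$ is convex, so $\psi'(t)=\E_t\,m^2\in[1/\rho,1]$ for all
$t\ge0$. Put $K=4\rho^3$ and $J=\lfloor\rho^7\rfloor$. The sum of
\[
 D(t)=\psi(t+K)-2\psi(t)+\psi(t-K)
\]
over $t=K,2K,\dots,JK$ telescopes and is at most $K$. Hence one of these $t$ has
$D(t)\le K/J=O(\rho^{-4})$. Fix it, and put $r=\sqrt{\E_t\,m^2}$ and
$W=K(m^2-r^2)$. Then
\[
 \E_t\,e^{W}\cdot\E_t\,e^{-W}=e^{D(t)}=1+O(\rho^{-4}).
\]
As $\E_tW=0$, both factors are at least $1$ by Jensen's inequality, so both are
$1+O(\rho^{-4})$. Now $(e^{|W|/2}-1)^2\le e^W+e^{-W}-2$, and Cauchy--Schwarz gives
$\E_t\,e^{|W|/2}=1+O(\rho^{-2})$, as claimed.

To find $t$, $\psi(t)$ and $r$ we only need the law of $m$. Given root spin $+1$,
the leaf sum has generating function $P_\ell$, computed from $P_0(z)=z$ and
$P_{j+1}(z)=\big(\frac{1+\theta}2P_j(z)+\frac{1-\theta}2P_j(1/z)\big)^b$.
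\qed
\end{proof}

\subsection{The Reduction}

Take an independent copy $T_v$ of $T$ for each vertex $v$ of $B$, with leaf
average $m_v$, and let $\mathbf m=(m_v)$. We use $\E$ and $\E_t$ for the product
distributions too. With $t,r$ from Lemma~\ref{lem:rigid}, define
\[
 H(\mathbf m)=-\rho^2\!\!\sum_{(u,v)\in E_B}\!\!(r+m_u)(r-m_v),\qquad
 \Phi=\E\exp\Big(t\sum_vm_v^2+H(\mathbf m)\Big).
\]
We show that $\Phi$ counts independent sets, and then that the oracle can
estimate $\Phi$.

\begin{lemma}\label{lem:count}
$\Phi=(1+O(1/\rho))\,e^{n\psi(t)}\,2^{-n}\,i(B)$.
\end{lemma}

\begin{proof}
By definition $\Phi=e^{n\psi(t)}\E_t\,e^{H(\mathbf m)}$. Let $\tau_v$ be the sign
of $m_v$, and consider the uniformly random set
$S=\{u\in L:\tau_u=1\}\cup\{v\in R:\tau_v=-1\}$. Each edge inside $S$ contributes
$-4\rho^2r^2\le-4\rho$ to $H(r\tau)$, and all other edges contribute $0$. Hence
\[
 \E_t\,e^{H(r\tau)}=2^{-n}\big(i(B)+O(2^ne^{-4\rho})\big)
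 =(1+O(1/\rho))\,2^{-n}\,i(B).
\]
It remains to compare $H(\mathbf m)$ with $H(r\tau)$. Let $\eta_v=|m_v^2-r^2|$.
We have $r\,|m_v-r\tau_v|\le\eta_v$. We also have
$|m_um_v-r^2\tau_u\tau_v|\le\eta_u+\eta_v$, because $|m_um_v|$ lies between
$m_u^2$ and $m_v^2$. The degrees in $B$ are at most $\rho$, so
\[
 |H(\mathbf m)-H(r\tau)|\le X:=2\rho^3\sum_v\eta_v .
\]
Lemma~\ref{lem:rigid} gives $\E_t\,e^X=(1+O(\rho^{-2}))^n=1+O(1/\rho)$, and
$\E_t\,e^{-X}\ge1/\E_t\,e^X$. Since $X$ is independent of $\tau$, it follows that
$\E_t\,e^{H(\mathbf m)}=(1+O(1/\rho))\,\E_t\,e^{H(r\tau)}$.
\qed
\end{proof}

\begin{lemma}\label{lem:wiring}
In time $\mathrm{poly}(\rho)$ one can sample a pair $(G,f)$ which, with
probability at least $9/10$, is admissible and satisfies
\[
 I(G,f)=(1+O(1/\rho))\,e^{\rho^2r^2|E_B|}\,\Phi .
\]
\end{lemma}

\begin{proof}
Expand the exponent in $\Phi$ as
\[
 \sum_{u,v}c_{uv}m_um_v+\sum_vg_vm_v-\rho^2r^2|E_B| .
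\]
Here $c_{vv}=t$, $c_{uv}=\rho^2$ for $(u,v)\in E_B$, and all other $c_{uv}$
vanish. Also $g_v=-\rho^2r\deg_B(v)$ on $L$ and $g_v=\rho^2r\deg_B(v)$ on $R$.
Thus $c_{uv}\ge0$, $\sum c_{uv}=O(\rho^{11})$ and $|g_v|\le\rho^3$.

Let $\delta=\theta^{26\ell}=\rho^{-13}$. Start from the disjoint trees $T_v$. For
each pair $(u,v)$, repeat the following $k_{uv}=\lceil c_{uv}/\delta\rceil$ times:
choose a leaf of $T_u$ and a leaf of $T_v$, uniformly and independently, and join
them by a new path with $26\ell$ edges. This defines $G$. Let $f=g_v/N$ on the
leaves of $T_v$, and $f=0$ elsewhere. There are $k=\sum k_{uv}=O(\rho^{24})$
paths, so the probability that some leaf is chosen twice is
$O(k^2/N)=O(\rho^{-2})$. If none is, then $(G,f)$ is admissible.

Averaging over the inner spins of a path with ends $p,p'$ leaves the factor
$1+\delta s_ps_{p'}$. Writing $F(s)$ for the product of these $k$ factors, we get
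\begin{equation}\label{eq:IF}
 I(G,f)=\E\big[F(s)\,e^{\sum_vg_vm_v}\big].
\end{equation}
Fix the spins $s$ of the trees, and let $\EG$ denote expectation over the choice
of leaves. The $k$ factors are independent. One that belongs to the pair $(u,v)$
has mean $1+\delta m_um_v$ and variance at most $\delta^2$. Since $k\delta^2$ and
$n^2\delta$ are $O(\rho^{-2})$,
\begin{align*}
 \EG F&=\prod_{u,v}(1+\delta m_um_v)^{k_{uv}}
       =\exp\Big(\sum_{u,v}c_{uv}m_um_v+O(\rho^{-2})\Big),\\
 \frac{\EG F^2}{(\EG F)^2}&\le\Big(1+\frac{\delta^2}{(1-\delta)^2}\Big)^k
       =1+O(\rho^{-2}),
\end{align*}
uniformly in $s$. Write $I=I(G,f)$. The first line and \eqref{eq:IF} give
$\EG I=(1+O(\rho^{-2}))\,e^{\rho^2r^2|E_B|}\,\Phi$. The second gives
$\EG|F-\EG F|=O(1/\rho)\,\EG F$. As \eqref{eq:IF} is a positive combination of the
values $F(s)$, also $\EG|I-\EG I|=O(1/\rho)\,\EG I$. Markov's inequality finishes
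the proof.
\qed
\end{proof}

To prove Theorem~\ref{thm:formal}, sample $(G,f)$, and give up if it is not
admissible. Otherwise estimate $I(G,f)$ within $e^{\pm1/\rho}$, taking the median
of a constant number of oracle calls so that this fails with probability at most
$1/10$. Divide by the known factors in Lemmas~\ref{lem:count}
and~\ref{lem:wiring}. With probability at least $4/5$ the result is
$(1+O(1/\rho))\,i(B)$.

\section{Uniform Local Field}\label{sec:uniform}

Let $h(x)=\frac{\beta x+1}{x+\gamma}$. This function increases from
$h(0)=1/\gamma$, and it is a contraction on the logarithmic scale:
\begin{equation}\label{eq:contract}
 0<\frac{xh'(x)}{h(x)}=\frac{\beta\gamma-1}{\beta\gamma+1+\beta x+\gamma/x}
 \le\frac{\beta\gamma-1}{(\sqrt{\beta\gamma}+1)^2}=\theta\qquad(x>0).
\end{equation}

\begin{lemma}\label{lem:key}
Let $\mu=\gamma^dU$, where $d\ge1$ is an integer, $U\ge1$, and
$(\gamma h(U))^d\ge\gamma$. Then
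$\ferro(\beta,\gamma,[1/U,U])\le_{AP}\ferro(\beta,\gamma,\mu)$.
\end{lemma}

Theorem~\ref{thm:main} follows at once. Since $\gamma h(1)>1$, we can fix $d$ with
$(\gamma h(1))^d\ge\gamma$. Put $\mu_0=\gamma^dM$, with $M$ from
Theorem~\ref{thm:formal}. For every $\mu\ge\mu_0$ the lemma applies with
$U=\mu\gamma^{-d}\ge M$, so $\ferro(\beta,\gamma,\mu)$ is $\BIS$-hard. It remains
to prove the lemma.

\subsection{Vertex Weight Gadgets}

A \emph{gadget} is a rooted graph with field $\mu$ at every vertex. Let $Z_0$ and
$Z_1$ be the parts of its partition function in which the root has state $0$ and
$1$. The gadget \emph{realizes} the number $Z_0/Z_1$. Identifying its root with a
vertex $v$ of another graph has the effect of changing the field of $v$ from $\mu$
to $Z_0/Z_1$ and multiplying the partition function by $Z_1$.

A single vertex realizes $\mu$. Joining the roots of two gadgets by an edge, and
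keeping the first root, shows that
\begin{equation}\label{eq:join}
 \mbox{if $x$ and $y$ are realizable, then so is $x\,h(y)$.}
\end{equation}

\begin{proposition}\label{prop:clique}
Some realizable $z$ has $h(z)<1$.
\end{proposition}

\begin{proof}
Take a clique on $p$ vertices, and let $\kappa=\max\{\beta,1\}/\gamma<1$. If $j$
vertices have state $0$, then at least $j(p-1)/2$ edges touch them. The weight of
this configuration is thus at most $(\mu\kappa^{(p-1)/2})^j$ times that of the
all-one configuration. So the clique realizes a number
$z\le(1+\mu\kappa^{(p-1)/2})^p-1$. This tends to $0$ as $p\to\infty$, and
$h(0)<1$.
\qed
\end{proof}

\subsection{The Construction}

\begin{proof}[of Lemma~\ref{lem:key}]
Let $q=h(z)<1$ come from Proposition~\ref{prop:clique}. Since $q>1/\gamma$, the
hypothesis $(\gamma h(U))^d\ge\gamma$ gives
\begin{equation}\label{eq:cond}
 q\,(\gamma h(U))^d>1 ,
\end{equation}
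and we use it only in this form. By \eqref{eq:join}, the numbers $\mu q^k$ with
$k\ge0$ are realizable. Choose two of them: $y\in[U,U/q)$, and $x\le1/U$ so small
that $h(x)^d\le q\,h(y)^d$. The latter is possible by \eqref{eq:cond}, because
$h(0)=1/\gamma$.

Again by \eqref{eq:join}, all the numbers
\[
 a_{k,i}=\mu q^k\,h(x)^{d-1-i}\,h(y)^i\qquad(k\ge0,\ 0\le i<d)
\]
are realizable. For fixed $k$, the $d$ intervals $a_{k,i}\cdot[h(x),h(y)]$ lie end
to end and fill $\mu q^k\cdot[h(x)^d,h(y)^d]$. By the choice of $x$, these longer
intervals meet for consecutive $k$, so their union is $(0,\mu h(y)^d]$. This
contains $[x,y]$, because $\mu h(y)^d\ge U(\gamma h(U))^d>U/q>y$. Only finitely
many of the intervals meet $[x,y]$. Hence there is a fixed finite set
$\mathcal A$ of realizable numbers with
\begin{equation}\label{eq:cover}
 [1/U,U]\ \subseteq\ [x,y]\ \subseteq\ \bigcup_{a\in\mathcal A}a\cdot h([x,y]).
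\end{equation}

Let $w\in[1/U,U]$ be a target field. Applying \eqref{eq:cover} $j$ times gives
\[
 w=a_1h\big(a_2h(\cdots a_jh(w')\cdots)\big),\qquad
 a_1,\dots,a_j\in\mathcal A,\quad w'\in[x,y].
\]
Replace $w'$ by $x$. By \eqref{eq:join}, the new value is realized by a chain of
$j+1$ gadgets of constant size, whose $Z_0$ and $Z_1$ are easily computed along the
chain. By \eqref{eq:contract}, its logarithm is within $\theta^j\ln(y/x)$ of
$\ln w$.

Given an $n$-vertex instance with fields in $[1/U,U]$, take $j=O(\log(2n/\eps))$
so that this error is at most $\eps/(3n)$. For each vertex, try all
$|\mathcal A|^j=\mathrm{poly}(n/\eps)$ chains and attach the one that best
approximates its field. The resulting graph has uniform field $\mu$. Its partition
function, divided by the known factors $Z_1$, is within $e^{\pm\eps/3}$ of the
desired one. One oracle call with accuracy $\eps/3$ completes the reduction.
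\qed
\end{proof}

\appendix

\section{Explicit Thresholds}

For $\beta>1$, the threshold of~\cite{LLZ} follows directly from
Theorem~\ref{thm:main}.

\begin{corollary}
If $\gamma>\beta>1$ and $\mu>\frac{\gamma-1}{\beta-1}$, then
$\ferro(\beta,\gamma,\mu)$ is $\BIS$-hard.
\end{corollary}

\begin{proof}
Here $h(\mu)>1$. Attaching $k$ leaves to every vertex simulates the uniform field
$\mu h(\mu)^k$, which exceeds $\mu_0$ for a large constant $k$.
\qed
\end{proof}

For $\beta\le1$, the smaller threshold of~\cite{LLZ} comes from the degree bound of
Cai et al., which Section~\ref{sec:bounded} does not reach. The relevant case of
\cite[Theorem~2]{Cai} is the following. If $\Delta\ge3$ and
$0<a<\frac{\Delta-2}{\Delta}$, then for every $\lambda\ne1$ close enough to $1$,
the system with edge matrix
$\left[\begin{smallmatrix}a&1\\1&a\end{smallmatrix}\right]$ and uniform field
$\lambda$ is $\BIS$-hard on bipartite graphs of maximum degree $\Delta$. Using
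this in place of Theorem~\ref{thm:formal} gives the next bound.

\begin{corollary}
Let $\beta\le1<\beta\gamma$, let $d$ be an integer with
$c:=\ln(\beta(\beta\gamma)^d)>0$, and let
$\Delta=\lfloor1/\theta\rfloor+2$.\footnote{The February 2014 version
of~\cite{LLZ} has $\lfloor1/\theta\rfloor+1$ here. Applying~\cite{Cai} requires
$(\Delta-1)\theta>1$, and our value is the one with which~\cite{GL} quotes the
bounded-field result of~\cite{LLZ}.}
Then $\ferro(\beta,\gamma,\mu)$ is $\BIS$-hard whenever
\[
 \mu>\gamma^d\max\Big\{(\gamma/\beta)^{\Delta/2},\
 \frac{\beta\gamma-1}{\beta}\Big(1+\frac{d+1}{c}\Big)\Big\}.
\]
\end{corollary}

\begin{proof}
Put $U=\mu\gamma^{-d}$ and $a=\frac{1-\theta}{1+\theta}<\frac{\Delta-2}{\Delta}$.
Reversing the spins on one side of a bipartite graph turns the hard partition
function above into a known multiple of $I(G,f)$, with
$f_v=\pm\frac12\ln\lambda$. For $\lambda$ close to $1$ the fields
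\eqref{eq:fields} lie in $[1/U,U]$, so $\ferro(\beta,\gamma,[1/U,U])$ is
$\BIS$-hard.

In the proof of Lemma~\ref{lem:key} we may take $q=h(\mu)<1$, and it remains to
check \eqref{eq:cond}. The second bound on $\mu$ gives
\[
 h(U)>\beta-\frac{\beta\gamma-1}{U}>\frac{\beta}{1+c/(d+1)}
 \ge\beta e^{-c/(d+1)} .
\]
Therefore $q(\gamma h(U))^d\ge\gamma^dh(U)^{d+1}>\gamma^d\beta^{d+1}e^{-c}=1$.
\qed
\end{proof}

\end{document}
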